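\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Badly Approximable Numbers in All Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $0<\eps\le 1$ there is a real number $\xi$ such that
\begin{center}
$\|b^n\xi\|>2^{-11}\eps^2\,b^{-1-\eps}$ \quad for all integers $b\ge2$ and $n\ge0$.
\end{center}
This solves a problem of Bugeaud, who asked for a lower bound by some fixed power of $b$. The exponent $1$ is optimal.

More generally, the numbers $b^n\xi$ can be kept at distance $\gg b^{-c}$ modulo one from arbitrary prescribed targets if and only if $c>1$, and the admissible $\xi$ then have full Hausdorff dimension. For algebraic bases of degree at most $d$, measured by their height, the condition is $c>d+1$. We also prove existence on fractals.
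\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Write $\|x\|$ for the distance from $x$ to the nearest integer. A real number $\xi$ is badly approximable in the integer base $b\ge2$ if
\[
\kappa_b(\xi)=\inf_{n\ge0}\|b^n\xi\|>0 .
\]
This means that the runs of the digits $0$ and $b-1$ in its expansion have bounded length. One of the first uses of Schmidt's game \cite{S} was to show that the numbers with this property in all bases form a set of Hausdorff dimension one. Broderick, Bugeaud, Fishman, Kleinbock and Weiss \cite{BBFKW} found such numbers on a large class of fractals.

It is natural to ask how slowly $\kappa_b(\xi)$ can decay as $b$ grows. Akhunzhanov \cite{A} and Bugeaud \cite{Bu1} constructed numbers with
\begin{equation}\label{OLD}
\kappa_b(\xi)\ge \exp\left(-Cb(\log b)^2\right)\quad\text{for all }b\ge2,
\end{equation}
and we know of no better published bound. Consider the following questions:
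\begin{enumerate}
\item Are there $\xi$ and $c$ such that $\|b^n\xi\|>b^{-c}$ for all $b\ge 2$ and $n\ge0$?
\item For which $c$ can one have $\kappa_b(\xi)\gg b^{-c}$, and how large is the set of such $\xi$?
\end{enumerate}
The first is a problem of Bugeaud, see \cite{Bu1} and Chapter 10 of \cite{Bu2}. We answer it affirmatively and find the critical exponent in the second. In section 5 we prove

\medskip

\textsl{Corollary \ref{EXPLICIT}. For every $0<\eps\le1$ there is a real number $\xi$ with
\[
\|b^n\xi\|>2^{-11}\eps^2\,b^{-1-\eps}\quad\text{for all }b\ge2,\ n\ge0 .
\]
In particular there is $\xi$ with $\|b^n\xi\|>b^{-13}$ for all $b\ge2$ and $n\ge0$. If $c<1$, then $\inf_b b^c\kappa_b(\xi)=0$ for every real $\xi$.}

\medskip

When the target $0$ is replaced by arbitrary targets, we determine the admissible exponents exactly.

\medskip

\textsl{Corollary \ref{MAIN}. For $c>0$ the following are equivalent.
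\begin{itemize}
\item[(i)] $c>1$.
\item[(ii)] For all real numbers $\gamma_{b,n}$ there is $\xi$ with $\inf_{b,n}b^c\|b^n\xi-\gamma_{b,n}\|>0$.
\item[(iii)] For all real numbers $\gamma_{b,n}$ the set of such $\xi$ has dimension one.
\end{itemize}
Moreover, if $K$ is $\delta$-regular and $c>1/\delta$, the set of such $\xi$ in $K$ has dimension $\delta$.}

\medskip

Regular sets are defined in section 1. Cantor's ternary set is an example. We do not decide the endpoint $c=1$ for the particular targets $\gamma_{b,n}=0$, see remark \ref{END}.

The proofs are elementary. In the usual way of intersecting winning sets the strategies take turns, so the base $b$ waits at least about $b$ moves between its turns, and the loss is exponential in $b$. Here every move serves all the bases, and each pending obstacle is weighted by its size. This device is known. It underlies the potential game of Fishman, Simmons and Urba\'nski \cite{FSU}, which was made quantitative in \cite{BFS}. The form on trees that we use goes back to Miller \cite{M} and to Rosenfeld and Shen \cite{RS}, and is closely related to the method of Peres and Schlag \cite{PS}. Our contribution is the application to all bases at once and the determination of the critical exponents.

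\medskip

Section 1 finds trees of intervals inside regular sets.

In section 2 we play a game on these trees.

Section 3 deduces a criterion for full Hausdorff dimension.

Section 4 gives a condition under which there are no solutions.

In section 5 we apply both results to integer and algebraic bases.

\subsection*{Notation}

\noindent $B(x,r)$ is the closed interval $[x-r,x+r]$, and $\operatorname{dist}$ is the distance in $\R$. A set is $r$-separated if any two distinct points of it are at distance at least $r$. Hausdorff dimension is denoted by $\dim$.

\medskip

\noindent A word is a finite sequence $u$ of letters from $\{1,\dots,m\}$, and $|u|$ is its length. We write $u\preceq v$ if $v$ begins with $u$, and $u\prec v$ if in addition $u\ne v$. The children of $u$ are the words $ua$ with $1\le a\le m$.

\medskip

\noindent The height $H(\theta)$ of an algebraic number $\theta$ is the largest absolute value of a coefficient of its minimal polynomial over $\Z$. The set of real algebraic numbers $\theta>1$ of degree at most $d$ is denoted by $\mathcal A_d$.

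\medskip

\noindent We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ for a constant $C$.

\section{Regular sets and trees}

\begin{defn}
Let $0<\delta\le1$. A non-empty closed set $K\subset\R$ is \textbf{$\delta$-regular} if it is the support of a Borel measure $\mu$ such that, for some $C\ge1$,
\[
C^{-1}r^\delta\le\mu(B(x,r))\le Cr^\delta\quad\text{for all }x\in K,\ 0<r\le1 .
\]
\end{defn}

Such a set has dimension $\delta$. The line is $1$-regular, and self-similar sets of positive dimension satisfying the open set condition are regular \cite{H}.

\begin{defn}
Let $m\ge1$ and $0<\beta\le\frac12$. An \textbf{$(m,\beta)$-tree} of size $\ell$ is a family of closed intervals $I_u$, indexed by words, such that $I_u$ has length $\ell\beta^{|u|}$, and $I_{u1},\dots,I_{um}$ lie in $I_u$ and have disjoint interiors. Its \textbf{limit set} consists of the points obtained by intersecting the intervals along an infinite branch.
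\end{defn}

Intervals of the same level have equal lengths and disjoint interiors. Hence
\begin{equation}\label{TWO}
\text{a set of diameter less than }\ell\beta^k\text{ meets at most two }I_u\text{ with }|u|=k .
\end{equation}

The next lemma rests on the packing estimate of \cite[Theorem 5.1]{F}. We include the short argument.

\begin{lemma}\label{TREE}
Let $K$ be $\delta$-regular. There is $c_0>0$ such that for every $0<\beta\le\frac12$ there is an $(m,\beta)$-tree of size $\frac12$, with $m=\lceil c_0\beta^{-\delta}\rceil$, whose limit set lies in $K$.
\end{lemma}

\begin{proof}
Let $x\in K$ and $r\le\frac14$. Take a maximal $2\beta r$-separated subset $\{x_1,\dots,x_N\}$ of $K\cap B(x,r/2)$. The intervals $B(x_i,\beta r)$ lie in $B(x,r)$ and have disjoint interiors. By maximality the intervals $B(x_i,2\beta r)$ cover $K\cap B(x,r/2)$, so
\[
C^{-1}(r/2)^\delta\le NC(2\beta r)^\delta .
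\]
Thus $N\ge c_0\beta^{-\delta}$ with $c_0=C^{-2}4^{-\delta}$. Start from an interval of radius $\frac14$ centered in $K$ and repeat this step, keeping $m$ intervals each time. All centers belong to the closed set $K$, and therefore so does the limit set.
\end{proof}

\section{A game with delayed obstacles}

The game is played on the words in $m$ letters and starts at the empty word. At the position $u$, player B names a countable family $\mathcal F(u)$ of words $v\succ u$, with repetitions allowed. Player A then moves to a child of $u$. Player A wins if she never moves to a word that has been named.

We regard the families $\mathcal F(u)$ as fixed in advance, and call a word \textbf{forbidden} if it occurs in one of them. The following is the potential argument of \cite{M,RS}, with a count of the available moves.

\begin{lemma}\label{GAME}
Let $w>1$ and $\omega>0$, and suppose that
\begin{equation}\label{BUDGET}
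\sum_{v\in\mathcal F(u)}w^{|u|-|v|}\le\omega\quad\text{for every word }u .
\end{equation}
Then there is a set $\mathcal G$ of words which contains the empty word, contains no forbidden word, and in which every member has more than $m-w(1+\omega)$ children.
\end{lemma}

\begin{proof}
Define
\[
\Phi(u)=\sum_{u'\prec u}\ \sum_{v\in\mathcal F(u'),\ v\succeq u}w^{|u|-|v|},
\qquad \mathcal G=\{u:\Phi(u)<1\}.
\]
The empty word has $\Phi=0$. If $u$ is forbidden, the term $v=u$ shows that $\Phi(u)\ge1$.

Let $u\in\mathcal G$. Every term of $\Phi(ua)$ comes from a pair $(u',v)$ with $u'\preceq u$, $v\in\mathcal F(u')$ and $v\succeq ua$. Each such pair occurs for only one letter $a$, and contributes $w\cdot w^{|u|-|v|}$. Separating the cases $u'\prec u$ and $u'=u$, we get
\[
\sum_{a=1}^m\Phi(ua)\le w\left(\Phi(u)+\omega\right)<w(1+\omega).
\]
So fewer than $w(1+\omega)$ children of $u$ lie outside $\mathcal G$.
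\end{proof}

We now describe the sets to be avoided.

\begin{defn}
A \textbf{system of obstacles} is a countable family of triples $(P_i,r_i,\rho_i)$, where $r_i,\rho_i\in(0,1]$ and $P_i\subset\R$ is non-empty and $r_i$-separated. For $s>0$ its \textbf{$s$-load} is
\[
L_s=\sup_{t>0}\ \sum_{i:\ t\le r_i<2t}\rho_i^{\,s}.
\]
\end{defn}

Infinitely many of the sets $P_i$ may have the same scale. Only their total weight is restricted.

\begin{theorem}\label{AVOID}
Consider an $(m,\beta)$-tree of size $\frac12$ and a system of obstacles with $0<L_s<\infty$. Let $0<\kappa\le\beta^2/4$, and put
\[
\omega=2\left\lceil\log_2(1/\beta)\right\rceil L_s\left(4\kappa\beta^{-2}\right)^s .
\]
Let $m'$ be a positive integer such that
\begin{equation}\label{ROOM}
\beta^{-s}(1+\omega)\le m-m'+1 .
\end{equation}
Then the tree contains an $(m',\beta)$-tree, every limit point $\xi$ of which satisfies
\[
\operatorname{dist}(\xi,P_i)>\kappa\rho_ir_i\quad\text{for all }i.
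\]
\end{theorem}

\begin{proof}
Call the intervals $B(p,\kappa\rho_ir_i)$, $p\in P_i$, the obstacles of type $i$. Define integers $k_i\ge0$ and $j_i$ by
\[
\beta^{k_i}\le r_i<\beta^{k_i-1},\qquad
\tfrac12\beta^{k_i+j_i+1}\le2\kappa\rho_ir_i<\tfrac12\beta^{k_i+j_i}.
\]
These inequalities give
\begin{equation}\label{DELAY}
\beta^{j_i}<4\kappa\beta^{-2}\rho_i\le1 ,
\end{equation}
and in particular $j_i\ge1$.

Let $u$ be a word. For each $i$ with $k_i=|u|$, put into $\mathcal F(u)$ all words $v\succ u$ of length $k_i+j_i$ for which $I_v$ meets an obstacle of type $i$.

Since $\kappa<\frac14$, two obstacles of type $i$ are more than $r_i/2$ apart. The length of $I_u$ is at most $r_i/2$, so it meets at most one of them. That obstacle is shorter than the intervals of level $k_i+j_i$. By (\ref{TWO}), each $i$ therefore contributes at most two words to $\mathcal F(u)$.

The indices with $k_i=k$ have $r_i\in[\beta^k,\beta^{k-1})$, and this range is covered by $\lceil\log_2(1/\beta)\rceil$ intervals of the form $[t,2t)$. With $w=\beta^{-s}$, inequality (\ref{DELAY}) yields
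\[
\sum_{v\in\mathcal F(u)}w^{|u|-|v|}\le2\sum_{k_i=|u|}\beta^{sj_i}
\le2\left(4\kappa\beta^{-2}\right)^s\sum_{k_i=|u|}\rho_i^{\,s}\le\omega .
\]
So (\ref{BUDGET}) holds. By lemma \ref{GAME} and (\ref{ROOM}), every word in $\mathcal G$ has more than $m'-1$ children in $\mathcal G$. Keeping $m'$ of them at each step gives an $(m',\beta)$-tree with no forbidden word.

If a limit point of this tree belonged to an obstacle of type $i$, the word of length $k_i+j_i$ on its branch would be forbidden. Hence no limit point does. As $P_i$ is closed, the stated inequality follows.
\end{proof}

\section{Full Hausdorff dimension}

We first recall the standard lower bound for the dimension of a limit set.

\begin{lemma}\label{DIM}
The limit set of an $(m,\beta)$-tree has dimension at least $\sigma=\log m/\log(1/\beta)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the distribution of the limit point of a uniformly random branch. If $U$ is an interval of length $r$, with $\ell\beta^{k+1}\le r<\ell\beta^k$, then (\ref{TWO}) gives
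\[
\nu(U)\le2m^{-k}=2\beta^{k\sigma}\le2(\ell\beta)^{-\sigma}r^\sigma .
\]
So in every cover of the limit set by short intervals, the sum of the $\sigma$-th powers of the lengths is at least $(\ell\beta)^\sigma/2$.
\end{proof}

\begin{theorem}\label{FULL}
Let $K$ be $\delta$-regular, and let a system of obstacles have finite $s$-load for some $0<s<\delta$. Then
\[
\dim\left\{\xi\in K:\ \inf_i\frac{\operatorname{dist}(\xi,P_i)}{\rho_ir_i}>0\right\}=\delta .
\]
\end{theorem}

\begin{proof}
Take the tree of lemma \ref{TREE}. As $s<\delta$, we have $m\ge4\beta^{-s}$ for all small $\beta$. For such a $\beta$ choose $\kappa\le\beta^2/4$ so small that $\omega\le1$, and let $m'=\lceil m/2\rceil$. Then
\[
\beta^{-s}(1+\omega)\le m/2\le m-m'+1 .
\]
By theorem \ref{AVOID} and lemma \ref{DIM}, the set in question has dimension at least
\[
\frac{\log(c_0\beta^{-\delta}/2)}{\log(1/\beta)},
\]
which tends to $\delta$ as $\beta\to0$. The reverse inequality holds because $\dim K=\delta$.
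\end{proof}

Let $\Theta$ be a non-empty countable set of real numbers greater than $1$, let $\psi:\Theta\to(0,1]$, and let $\gamma=(\gamma_{\theta,n})$ be a family of real numbers indexed by $\theta\in\Theta$ and $n\ge0$. Define
\[
\mathbf{Bad}(\Theta,\psi,\gamma)=\left\{\xi\in\R:\ \inf_{\theta\in\Theta,\ n\ge0}\frac{\|\theta^n\xi-\gamma_{\theta,n}\|}{\psi(\theta)}>0\right\}.
\]

\begin{cor}\label{BASES}
Let $K$ be $\delta$-regular, and suppose that
\begin{equation}\label{CONV}
\sum_{\theta\in\Theta}\left(1+\frac1{\log\theta}\right)\psi(\theta)^s<\infty\quad\text{for some }0<s<\delta .
\end{equation}
Then $K\cap\mathbf{Bad}(\Theta,\psi,\gamma)$ has dimension $\delta$ for every $\gamma$. This remains true if we also require $\inf_{q\ge1}q\|q\xi\|>0$.
\end{cor}

\begin{proof}
To the pair $(\theta,n)$ attach
\begin{equation}\label{SYSTEM}
P=\theta^{-n}(\Z+\gamma_{\theta,n}),\qquad r=\theta^{-n},\qquad\rho=\psi(\theta).
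\end{equation}
Then $\operatorname{dist}(\xi,P)/r=\|\theta^n\xi-\gamma_{\theta,n}\|$. For a given $\theta$, at most $1+\log2/\log\theta$ values of $n$ satisfy $t\le\theta^{-n}<2t$. By (\ref{CONV}) the $s$-load is finite, and theorem \ref{FULL} applies.

For the last assertion add, for each $k\ge0$, the set of fractions $p/q$ with $2^k\le q<2^{k+1}$, with $r=4^{-k-1}$ and $\rho=1$. This set is $r$-separated, and the load increases by at most $1$. Since $r\ge1/(4q^2)$, the numbers obtained satisfy $|\xi-p/q|\gg q^{-2}$ for all $p/q$.
\end{proof}

\section{Covering lemma}

In the opposite direction, randomly placed targets leave no solutions when $\psi$ is too large. The proof is a first moment argument of the kind usual in random covering problems.

\begin{lemma}\label{COVER}
Suppose that
\[
\sum_{\theta\in\Theta}\frac{\psi(\theta)}{\log\theta}=\infty ,
\]
and let the $\gamma_{\theta,n}$ be independent and uniformly distributed in $[0,1]$. Then $\mathbf{Bad}(\Theta,\psi,\gamma)$ is almost surely empty.
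\end{lemma}

\begin{proof}
Fix an integer $M$ and a rational $0<\kappa<1$. It suffices to show that almost surely no $\xi\in[M,M+1]$ satisfies
\begin{equation}\label{SURVIVE}
\|\theta^n\xi-\gamma_{\theta,n}\|\ge\kappa\psi(\theta)\quad\text{for all }\theta\text{ and }n .
\end{equation}
Choose a finite set $\Theta_0\subset\Theta$ with $\kappa\sum_{\Theta_0}\psi(\theta)/\log\theta\ge2$, and let $\psi_0=\min_{\Theta_0}\psi$. For $T\ge1$ take a set $X_T$ of $O(e^T)$ points such that every point of $[M,M+1]$ is within $\frac12\kappa\psi_0e^{-T}$ of $X_T$. The implied constant does not depend on $T$.

If $\xi$ satisfies (\ref{SURVIVE}), the nearest point $x\in X_T$ satisfies
\[
\|\theta^nx-\gamma_{\theta,n}\|\ge\tfrac12\kappa\psi(\theta)\quad\text{whenever }\theta\in\Theta_0\text{ and }\theta^n\le e^T .
\]
For fixed $x$ these events are independent, with probabilities $1-\kappa\psi(\theta)$. Each $\theta\in\Theta_0$ gives at least $T/\log\theta$ of them. They therefore all hold with probability at most
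\[
\exp\Big(-\kappa T\sum_{\theta\in\Theta_0}\frac{\psi(\theta)}{\log\theta}\Big)\le e^{-2T}.
\]
So the probability that (\ref{SURVIVE}) has a solution in $[M,M+1]$ is $O(e^{-T})$ for every $T$, and hence is zero.
\end{proof}

\section{Application to integer and algebraic bases}

We begin with the solution of Bugeaud's problem.

\begin{cor}\label{EXPLICIT}
For every $0<\eps\le1$ there is a real number $\xi$ with
\[
\|b^n\xi\|>2^{-11}\eps^2\,b^{-1-\eps}\quad\text{for all }b\ge2,\ n\ge0 .
\]
In particular there is $\xi$ with $\|b^n\xi\|>b^{-13}$ for all $b\ge2$ and $n\ge0$. If $c<1$, then $\inf_b b^c\kappa_b(\xi)=0$ for every real $\xi$.
\end{cor}

\begin{proof}
Use the $(2,\frac12)$-tree of dyadic subintervals of $[0,\frac12]$, and the system (\ref{SYSTEM}) with integer bases, $\gamma=0$ and $\psi(b)=b^{-1-\eps}$. Put
\[
s=1-\eps/4,\qquad\kappa=2^{-11}\eps^2 .
\]
For each $b$, at most one power $b^{-n}$ lies in $[t,2t)$. Since $(1+\eps)s\ge1+\eps/2$,
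\[
L_s\le\sum_{b\ge2}b^{-1-\eps/2}\le\frac2\eps .
\]
The function $\eps\log(128/\eps^2)$ increases on $(0,1]$, so $(128/\eps^2)^{\eps/4}\le128^{1/4}<4$. Hence
\[
(16\kappa)^s=\frac{\eps^2}{128}\left(\frac{128}{\eps^2}\right)^{\eps/4}\le\frac{\eps^2}{32},
\qquad
\omega=2L_s(16\kappa)^s\le\frac\eps8\le2^{\eps/4}-1 .
\]
Thus $2^s(1+\omega)\le2$, which is (\ref{ROOM}) with $m=2$ and $m'=1$. Theorem \ref{AVOID} provides $\xi$. For $\eps=1$ the bound is $2^{-11}b^{-2}\ge b^{-13}$.

Finally, by Dirichlet's theorem every real $\xi$ satisfies $\kappa_b(\xi)\le\|b\xi\|\le1/b$ for infinitely many $b$.
\end{proof}

\begin{cor}\label{MAIN}
For $c>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $c>1$.
\item[(ii)] For all real numbers $\gamma_{b,n}$ there is $\xi$ with $\inf_{b,n}b^c\|b^n\xi-\gamma_{b,n}\|>0$.
\item[(iii)] For all real numbers $\gamma_{b,n}$ the set of such $\xi$ has dimension one.
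\end{itemize}
Moreover, if $K$ is $\delta$-regular and $c>1/\delta$, the set of such $\xi$ in $K$ has dimension $\delta$.
\end{cor}

\begin{proof}
If $c>1/\delta$, choose $s$ with $1/c<s<\delta$. Then (\ref{CONV}) holds for $\psi(b)=b^{-c}$, and corollary \ref{BASES} gives the last assertion. The case $K=\R$ shows that (i) implies (iii), which clearly implies (ii). If $c\le1$, the series $\sum b^{-c}/\log b$ diverges, so (ii) fails by lemma \ref{COVER}.
\end{proof}

The bound (\ref{OLD}) allows runs of about $b\log b$ zeros in base $b$. We can now give the best possible length for large $b$.

\begin{cor}\label{DIGITS}
For every base $b\ge2$ choose a block of two digits. There is a set of dimension one of numbers $\xi\in[0,1]$ whose base $b$ expansion omits the chosen block for all sufficiently large $b$. On the other hand, every irrational number has the digit $0$ in its base $b$ expansion for infinitely many $b$.
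\end{cor}

\begin{proof}
The chosen block occurs in places $n+1$ and $n+2$ only if $\|b^n\xi-\gamma_b\|\le b^{-2}$, where $\gamma_b$ is the midpoint of the interval determined by the block. Apply corollary \ref{MAIN} with $K=[0,1]$ and $c=\frac32$. For the second assertion, the convergents lying below $\xi$ give infinitely many pairs $(p,b)$ with $0<b\xi-p<1/b$. For these $b$ the second digit after the point is $0$.
\end{proof}

For algebraic bases we must take into account that a base close to $1$ has many powers of each order of magnitude. Such bases turn out to be rare enough.

\begin{lemma}\label{COUNT}
For every $d\ge1$,
\[
\sum_{\theta\in\mathcal A_d}\left(1+\frac1{\log\theta}\right)H(\theta)^{-\sigma}<\infty\ \text{ if }\sigma>d+1,
\qquad
\sum_{\theta\in\mathcal A_d}\frac{H(\theta)^{-d-1}}{\log\theta}=\infty .
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $d$. Let $X\ge1$. There are $\ll X^{d+1}$ numbers in $\mathcal A_d$ of height at most $X$. Suppose one of them satisfies $\theta-1\le u\le1$, and let $f$ be its minimal polynomial. As $f$ is irreducible and $\theta\ne1$,
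\[
1\le|f(1)|=|f(1)-f(\theta)|\le d2^dXu .
\]
So $u\gg1/X$. Moreover, once the other coefficients of $f$ are fixed, its constant term has $\ll Xu$ possible values. Hence there are $\ll X^{d+1}u$ such numbers $\theta$.

For $1<\theta\le2$ we have $\log\theta\ge(\theta-1)/2$. Summing over the $\ll\log2X$ dyadic ranges of $\theta-1$ gives
\[
\sum_{H(\theta)\le X}\left(1+\frac1{\log\theta}\right)\ll X^{d+1}\log2X ,
\]
and the first assertion follows by splitting the heights into dyadic ranges.

For the second, let $X$ be large. Consider the integer polynomials $a_dx^d+\dots+a_0$ with
\[
X/2\le a_1,\dots,a_d\le X,\qquad -2dX\le a_0<-dX,
\]
where $a_d$ is odd, $a_1,\dots,a_{d-1}$ are even, and $a_0\equiv2\pmod4$. There are $\gg X^{d+1}$ of them. Each is irreducible over $\mathbb Q$ by Eisenstein's criterion. Each is negative at $1$ and non-negative at $4$, so it has a root $\theta\in(1,4]$.

As $X$ runs through the powers of $2$ these families are disjoint, so the sum of $|a_0|^{-d-1}$ over all of them diverges. The polynomials with a given root $\theta$ are positive integer multiples of its minimal polynomial. Together they contribute at most $\zeta(d+1)H(\theta)^{-d-1}$. Therefore the sum of $H(\theta)^{-d-1}$ over $\mathcal A_d\cap(1,4]$ diverges.
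\end{proof}

\begin{cor}\label{ALG}
Let $d\ge1$ and $c>0$. The set $\mathbf{Bad}(\mathcal A_d,H^{-c},\gamma)$ is non-empty for every $\gamma$ if and only if $c>d+1$, and in that case it always has dimension one. If $K$ is $\delta$-regular and $c>(d+1)/\delta$, its intersection with $K$ has dimension $\delta$.
\end{cor}

\begin{proof}
If $c>(d+1)/\delta$, choose $s<\delta$ with $cs>d+1$, and apply corollary \ref{BASES} with the first part of lemma \ref{COUNT}. If $c\le d+1$, apply lemma \ref{COVER} with the second part.
\end{proof}

\begin{remark}\label{END}
Two points are left open. First, we do not know whether some $\xi$ satisfies $\kappa_b(\xi)\gg1/b$. Such a number would have $\inf_b b\|b^2\xi\|>0$, and to our knowledge even the existence of a number with this weaker property is unknown. Second, for $\delta<1$ we do not claim that the exponents $1/\delta$ and $(d+1)/\delta$ are optimal.
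\end{remark}

\begin{thebibliography}{BBFKW}

\bibitem[A]{A} R. K. Akhunzhanov, \emph{On nonnormal numbers}, Math. Notes 72 (2002).

\bibitem[BBFKW]{BBFKW} R. Broderick, Y. Bugeaud, L. Fishman, D. Kleinbock and B. Weiss, \emph{Schmidt's game, fractals, and numbers normal to no base}, Math. Res. Lett. 17 (2010).

\bibitem[BFS]{BFS} R. Broderick, L. Fishman and D. Simmons, \emph{Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more}, Acta Arith. 188 (2019).

\bibitem[Bu1]{Bu1} Y. Bugeaud, \emph{On the expansions of a real number to several integer bases}, Rev. Mat. Iberoam. 28 (2012).

\bibitem[Bu2]{Bu2} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem[F]{F} L. Fishman, \emph{Schmidt's game on fractals}, Israel J. Math. 171 (2009).

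\bibitem[FSU]{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem[H]{H} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981).

\bibitem[M]{M} J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[PS]{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem[RS]{RS} M. Rosenfeld and A. Shen, \emph{Local obstructions in sequences revisited}, preprint, 2025.

\bibitem[S]{S} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966).

\end{thebibliography}

\end{document}
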